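\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{remark}{Remark}

\newcommand{\EC}{\mathrm{EC}}
\newcommand{\STTC}{\mathrm{STTC}}

\title{Sheltered Sets and the Exclusion Core: Short Proofs for Mixed-Ownership Object Allocation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{KCT} consider object allocation problems in which every object belongs either to one agent or to everybody. They show that the exclusion core is a von Neumann--Morgenstern stable set, that self-contained exclusion-blockings lead to it from every allocation, and that it consists of the fixed points of their serial top trading cycles (STTC) algorithm. We give a short proof of these results.

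Call a set of agents sheltered if each object that its members occupy has an owner in the set. First, we show that a change of allocation is an exclusion-domination exactly when every sheltered set that it affects contains an agent who gains. Second, we show that a step of the STTC algorithm affects a sheltered set only if one of its members leaves with a gain. Applied to every step, the second fact yields the blocking path. Applied to the first step that affects a given set, it yields external stability. We also give short proofs of the maximal domain result and of the extension to acyclic endowment structures.
\end{abstract}

\section{Introduction}

When indivisible objects are allocated without money, which outcomes are stable depends on who owns what. Ownership is private in \textbf{Shapley--Scarf housing markets} \citep{SS}, public in \textbf{house allocation problems} \citep{HZ}, and partly each in \textbf{house allocation problems with existing tenants} \citep{AS}. \citet{BK} cover all three cases by letting any group of agents own an object and by reading ownership as a right to evict. Their \textbf{exclusion core} consists of the allocations on which no coalition can improve by the evictions open to it, whether directly or through agents who depend on it.

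\citet{KCT}, henceforth KCT, study \textbf{mixed ownership}, under which an object has either one owner or all agents as owners. Their tool is the \textbf{serial top trading cycles (STTC) algorithm}, a variant of Gale's algorithm that may start from any allocation. They obtain four main results. First, mixed ownership is exactly the condition under which the STTC algorithms, started from the null allocation, always generate the whole exclusion core (Theorem~\ref{thm:strict} and Corollary~\ref{cor:max}). Second, the exclusion core is the set of fixed points of the algorithm (Theorem~\ref{thm:test}). Third, it is a stable set in the sense of \citet{vNM}, and the algorithm finds a dominating allocation (Theorem~\ref{thm:vnm}). Fourth, it can be reached from every allocation by self-contained exclusion-blockings (Theorem~\ref{thm:path}). The last two results, which KCT prove jointly, are our main target. We prove all four from the definitions, under the same theorem numbers.

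The difficulty is that eviction rights are defined recursively. KCT keep track of the agents whom a coalition \emph{can} reach. They extract chains of dependence from trading cycles, carry two sequences of coalitions along the algorithm, verify the eviction rights of one of them by induction, and prove the fixed-point property separately. We look instead at the agents whom a coalition \emph{cannot} reach. Such agents form a \textbf{sheltered set}: every object that they occupy has an owner among them. Two lemmas then do the work.
\begin{itemize}
\item A change of allocation is an exclusion-domination if and only if every sheltered set that it affects contains an agent who gains (Lemma~\ref{lem:criterion}).
\item A step of the STTC algorithm affects a sheltered set only if a member of that set leaves with a gain (Lemma~\ref{lem:step}).
\end{itemize}
Hence every step that changes anything is a domination, which gives the path. A member who leaves keeps his gain to the end, which gives external stability. The fixed-point test is then immediate. No coalition has to be constructed, because the agents who gain always serve. In the proofs of the four theorems, the recursion appears only in the proof of Lemma~\ref{lem:criterion}.

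We now describe what we take from earlier work. The four theorems are due to KCT, as are the STTC algorithm, the allocations along the path, the priority order used for Proposition~\ref{prop:char}, and the preference profile used for Theorem~\ref{thm:strict}. The earliest stable set result for the exclusion core that we know of is Proposition~4 of \citet{BK}. It is formulated for relational economies with acyclic priorities, applies to mixed ownership through their Lemma~3(b), and is proved with an algorithm that corresponds to the STTC algorithm. Their Theorem~4 is a predecessor of Proposition~\ref{prop:char}.\footnote{Our account of these results of \citet{BK} follows KCT. We have not compared our argument line by line with the original proof of their Proposition~4.}

Looking at the first step of a trading cycles algorithm at which something differs is a classical device; see \citet{SS} and \citet{RP}. Sheltered sets are close to the self-enforcing coalitions of \citet{Zhang}, who observes that outsiders cannot evict such coalitions. A self-enforcing coalition contains \emph{all} owners of each object that it occupies, whereas a sheltered set needs only \emph{one}. This weaker requirement is what turns the observation into an exact criterion. Our contribution is that criterion and the proofs built on it.

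Section~\ref{sec:pre} sets out the model and the criterion. Section~\ref{sec:sttc} treats the algorithm, Section~\ref{sec:main} states the main results, and Section~\ref{sec:conc} concludes. The proofs are in Appendices~\ref{app:pre}--\ref{app:main}. Appendix~\ref{app:acyclic} extends Theorems~\ref{thm:vnm} and~\ref{thm:path} to acyclic endowment structures.

\section{Preliminaries}\label{sec:pre}

\subsection{Model}

Let $N=\{1,\ldots,n\}$ be the set of \textbf{agents} and $O$ a finite set of \textbf{real objects}. There is also a \textbf{null object} $\varnothing$ in unlimited supply. Agent $i$ ranks $O\cup\{\varnothing\}$ by a linear order $R_i$ with strict part $P_i$, and $R=(R_i)_{i\in N}$ is the preference profile. An \textbf{allocation} is a map $\mu:N\to O\cup\{\varnothing\}$ that gives no real object to two agents. Agent $i$ \textbf{occupies} his \textbf{allotment} $\mu(i)$. The \textbf{null allocation} $\mu^\varnothing$ gives $\varnothing$ to everybody.

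An \textbf{endowment structure} specifies a nonempty set of \textbf{owners} $S^o\subseteq N$ for every $o\in O$. Object $o$ is \textbf{public} if $S^o=N$, and \textbf{properly co-owned} if $1<|S^o|<n$. Ownership is \textbf{mixed} if no object is properly co-owned. A statement that does not mention mixed ownership holds for every endowment structure.

\subsection{Core stability notions}

A \textbf{coalition} is a nonempty set $S\subseteq N$. Write $\omega(S):=\{o\in O\mid S^o\subseteq S\}$. Given an allocation $\mu$, let
\[
S_0:=S,\qquad S_{k+1}:=S_k\cup\{i\in N\mid \mu(i)\in\omega(S_k)\},\qquad \overline S:=\bigcup_{k\ge0}S_k .
\]
The \textbf{extended eviction set} of $S$ at $\mu$ is $\Omega(S\mid\mu):=\omega(\overline S)$.

In a move from $\mu$ to $\sigma$, agent $i$ \textbf{gains} if $\sigma(i)\mathbin{P_i}\mu(i)$ and \textbf{loses} if $\mu(i)\mathbin{P_i}\sigma(i)$. Since preferences are strict, an agent who does neither keeps his allotment. The move \textbf{affects} a set of agents if it changes the allotment of at least one member.

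\begin{defi}[\textbf{Exclusion core stability}]
Coalition $S$ \textbf{exclusion-blocks $\mu$ via $\sigma$} if, in the move from $\mu$ to $\sigma$, all members of $S$ gain and every agent $j$ who loses satisfies $\mu(j)\in\Omega(S\mid\mu)$. If such a coalition exists, then $\sigma$ \textbf{exclusion-dominates} $\mu$. The \textbf{exclusion core} $\EC(R)$ is the set of allocations that are not exclusion-dominated.
\end{defi}

\begin{defi}[\textbf{Sheltered sets}]
A set $T\subseteq N$ is \textbf{sheltered at $\mu$} if every real object that a member of $T$ occupies at $\mu$ has at least one owner in $T$.
\end{defi}

The set $N$ is always sheltered, and whether $T$ is sheltered depends only on the allotments of its own members.

\begin{lemm}[\textbf{A criterion for exclusion-domination}]\label{lem:criterion}
For a move from $\mu$ to $\sigma\neq\mu$, the following are equivalent:
\begin{enumerate}
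\item[\textup{(i)}] $\sigma$ exclusion-dominates $\mu$;
\item[\textup{(ii)}] every set that is sheltered at $\mu$ and affected by the move contains an agent who gains;
\item[\textup{(iii)}] the set $W$ of all agents who gain is nonempty and exclusion-blocks $\mu$ via $\sigma$.
\end{enumerate}
\end{lemm}

The reason is that the recursion never enters a sheltered set from outside, and that the agents it fails to reach form a sheltered set. The proof is in Appendix~\ref{app:pre}.

\section{Serial top trading cycles}\label{sec:sttc}

\subsection{The STTC algorithm}

\begin{defi}[\textbf{The STTC algorithm}]\label{def:sttc}
Fix an initial allocation $\mu$ and a \textbf{priority order} $\rhd$, that is, a strict linear order on $N$. Let $N^t$ and $O^t$ be the agents and real objects that remain at Step~$t$, with $N^1=N$ and $O^1=O$. Step~$t$ is as follows.
\begin{itemize}
\item Every agent in $N^t$ points to his best object in $O^t\cup\{\varnothing\}$.
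\item The \textbf{candidates} of $o\in O^t$ are its remaining owners, or all of $N^t$ if no owner remains. If a candidate occupies $o$ at $\mu$, then $o$ points to him. Otherwise, $o$ points to its highest-priority candidate.
\item An agent who points to $\varnothing$ counts as a cycle by himself. Every agent on a cycle leaves with the object to which he points.
\end{itemize}
While agents remain, there is a cycle, and distinct cycles share no agent or real object. Thus, all agents have left after some Step~$K\le n$. The resulting allocation is $\STTC(R,\mu,\rhd)$.\footnote{This is KCT's algorithm, including their extension to proper co-ownership, written without reduced instances. When the real objects run out, KCT stop and give $\varnothing$ to the remaining agents. Here these agents take $\varnothing$ in one further step.}
\end{defi}

Write $\nu:=\STTC(R,\mu,\rhd)$. For $t=0,\ldots,K$, the \textbf{interim allocation} after Step~$t$ is
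\[
\mu^t(i):=\begin{cases}
\nu(i)&\text{if } i\notin N^{t+1},\\
\mu(i)&\text{if } i\in N^{t+1}\text{ and }\mu(i)\in O^{t+1},\\
\varnothing&\text{otherwise.}
\end{cases}
\]
This is an allocation, because the first line uses only objects that have been taken and the second only objects that have not. We have $\mu^0=\mu$ and $\mu^K=\nu$. We identify Step~$t$ with the move from $\mu^{t-1}$ to $\mu^t$, which has the following effects.
\begin{itemize}
\item An agent $i$ on a cycle either gains or keeps his allotment, since $\mu^{t-1}(i)$ is among the objects from which he chooses.
\item An agent on no cycle whose allotment is a real object on a cycle is \textbf{displaced} and receives $\varnothing$.
\item Everybody else keeps his allotment.
\end{itemize}

The next lemma is the central step of the argument.

\begin{lemm}[\textbf{Steps and sheltered sets}]\label{lem:step}
Let ownership be mixed and let $T$ be sheltered at $\mu^{t-1}$. If Step~$t$ affects $T$, then some member of $T$ both gains and leaves at Step~$t$.
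\end{lemm}

Otherwise, a cycle that takes an object from $T$ could never get out of $T$, and would return the object to its occupant. Lemmas~\ref{lem:criterion} and~\ref{lem:step} together give the following.

\begin{lemm}[\textbf{Domination along the algorithm}]\label{lem:dom}
Let ownership be mixed.
\begin{enumerate}
\item[\textup{(a)}] For $t=1,\ldots,K$, $\mu^t$ equals or exclusion-dominates $\mu^{t-1}$.
\item[\textup{(b)}] $\STTC(R,\mu,\rhd)$ equals or exclusion-dominates $\mu$.
\end{enumerate}
\end{lemm}

Both lemmas are proved in Appendix~\ref{app:sttc}.

\begin{exam}[\textbf{Sheltered sets along the algorithm}]
We use Example~1 of KCT. Agents $1,2,3$ own $a,b,c$, respectively, and their rankings are
\[
R_1: a,c,b,\varnothing;\qquad R_2: a,b,c,\varnothing;\qquad R_3: b,a,c,\varnothing .
\]
From $\mu=(c,a,b)$, the interim allocations are $\mu^1=(a,\varnothing,b)$, $\mu^2=(a,b,\varnothing)$, and $\mu^3=(a,b,c)$. The set $\{2,3\}$ is sheltered at $\mu^1$. Step~2 displaces agent~3 and, as Lemma~\ref{lem:step} requires, agent~2 leaves with a gain. At $\mu$, the only nonempty sheltered set is $N$. By Lemma~\ref{lem:criterion}, the gain of agent~1 is therefore enough for $\mu^3$ to exclusion-dominate $\mu$.\hfill$\diamond$
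\end{exam}

\subsection{STTC allocations and the exclusion core}

\begin{prop}[\textbf{Stability of STTC allocations}]\label{prop:stable}
For all $R$, $\mu$, and $\rhd$, we have $\STTC(R,\mu,\rhd)\in\EC(R)$.
\end{prop}

The point is that the agents who leave before any given step are sheltered at the final allocation. Now let $\STTC(R)$ be the set of allocations $\STTC(R,\mu^\varnothing,\rhd)$ obtained as $\rhd$ ranges over all priority orders.

\begin{prop}[\textbf{Generating the exclusion core}]\label{prop:char}
Under mixed ownership, $\STTC(R)=\EC(R)$ for every $R$.
\end{prop}

Both propositions are proved in Appendix~\ref{app:sttc}. Theorems~\ref{thm:test}--\ref{thm:path} do not depend on Proposition~\ref{prop:char}.

\begin{remark}[\textbf{Other pointing rules}]
The proof of Proposition~\ref{prop:stable} needs only that an object points to a remaining owner whenever it has one. It therefore covers KCT's owner-respecting flexible TTC algorithms as well.\hfill$\diamond$
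\end{remark}

\section{Main results}\label{sec:main}

The results of this section are proved in Appendix~\ref{app:main}.

\subsection{A maximal domain result}

\begin{theorem}[\textbf{Strict inclusion under proper co-ownership}]\label{thm:strict}
If some object is properly co-owned, then $\STTC(R)\subsetneq\EC(R)$ for some preference profile $R$.
\end{theorem}

\begin{corollary}[\textbf{Maximality of mixed ownership}]\label{cor:max}
Ownership is mixed if and only if $\STTC(R)=\EC(R)$ for every preference profile $R$.
\end{corollary}

\subsection{A fixed-point test}

\begin{theorem}[\textbf{A fixed-point test for exclusion core stability}]\label{thm:test}
Under mixed ownership, the following are equivalent for every $R$ and $\mu$:
\begin{enumerate}
\item[\textup{(i)}] $\mu\in\EC(R)$;
\item[\textup{(ii)}] $\STTC(R,\mu,\rhd)=\mu$ for at least one priority order $\rhd$;
\item[\textup{(iii)}] $\STTC(R,\mu,\rhd)=\mu$ for all priority orders $\rhd$.
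\end{enumerate}
\end{theorem}

\subsection{Von Neumann--Morgenstern stability}

\begin{defi}[\textbf{Stable sets}]
A set of allocations is \textbf{von Neumann--Morgenstern stable} if none of its elements exclusion-dominates another (\textbf{internal stability}) and every allocation outside it is exclusion-dominated by one of its elements (\textbf{external stability}).
\end{defi}

\begin{theorem}[\textbf{The exclusion core is a stable set}]\label{thm:vnm}
Under mixed ownership, $\EC(R)$ is von Neumann--Morgenstern stable for every $R$. Moreover, if $\mu\notin\EC(R)$, then, whatever the priority order $\rhd$, $\STTC(R,\mu,\rhd)$ lies in $\EC(R)$ and exclusion-dominates $\mu$.
\end{theorem}

\subsection{Paths to exclusion core stability}

Blocking paths have been studied by \citet{RV} for marriage markets and by \citet{SV} for housing markets. In KCT's version, a blocking coalition takes its new allotments and disturbs only the agents whose objects it takes.

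\begin{defi}[\textbf{Self-contained exclusion-blocking paths}]\label{def:path}
Let $S$ exclusion-block $\mu$ via $\sigma$. The \textbf{post-blocking allocation} is
\[
\widehat\sigma(i):=\begin{cases}
\sigma(i)&\text{if } i\in S,\\
\varnothing&\text{if } i\notin S\text{ and $\sigma$ gives the real object $\mu(i)$ to a member of } S,\\
\mu(i)&\text{otherwise.}
\end{cases}
\]
The blocking is \textbf{self-contained} if $S$ exclusion-blocks $\mu$ via $\widehat\sigma$ too. A \textbf{self-contained exclusion-blocking path} of length $L\ge0$ is a sequence of $L+1$ allocations in which every term after the first is the post-blocking allocation of a self-contained blocking of its predecessor.
\end{defi}

\begin{theorem}[\textbf{Paths to the exclusion core}]\label{thm:path}
Let ownership be mixed. For all $R$, $\mu$, and $\rhd$, a self-contained exclusion-blocking path of length at most $n$ leads from $\mu$ to $\STTC(R,\mu,\rhd)\in\EC(R)$.
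\end{theorem}

The path consists of the interim allocations. The bound $n$ is also implicit in KCT's construction.

Finally, consider a Markov chain on allocations that stays put inside $\EC(R)$. Outside $\EC(R)$, it moves to a post-blocking allocation of a self-contained blocking of the current allocation, and each such allocation has positive probability.

\begin{corollary}[\textbf{Random paths}]\label{cor:random}
Under mixed ownership, this chain is absorbed in $\EC(R)$ with probability one, from every initial allocation.
\end{corollary}

\section{Concluding remarks}\label{sec:conc}

The fixed-point test, external stability, and the blocking path all come from Lemma~\ref{lem:step}. In their proofs, mixed ownership is used once: a remaining object that is occupied within a sheltered set points back into that set. A properly co-owned object may instead point to a co-owner outside the set, and the proof of Theorem~\ref{thm:strict} shows that the fixed-point test can then fail.

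KCT give examples showing that, beyond acyclic endowment structures, external stability and the path property may fail or may hold. We do not revisit these examples, and we do not determine the exact class of structures with these properties. Since Lemma~\ref{lem:criterion} holds for every endowment structure, it may be of use for that question.

\appendix
\section*{Appendices}

\section{Proofs of the results in Section~\ref{sec:pre}}\label{app:pre}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:criterion}}]
(i)$\Rightarrow$(ii). Let $S$ exclusion-block $\mu$ via $\sigma$, and let $T$ be a set sheltered at $\mu$ in which nobody gains. Then $S_0=S$ is disjoint from $T$. If $S_k$ is disjoint from $T$, then no member of $T$ occupies an object of $\omega(S_k)$, because each real object occupied in $T$ has an owner in $T$. So $S_{k+1}$ is disjoint from $T$ as well. It follows that no member of $T$ occupies an object of $\Omega(S\mid\mu)$. Hence, nobody in $T$ loses, and $T$ is not affected.

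(ii)$\Rightarrow$(iii). The set $N$ is sheltered and affected, so $W\ne\emptyset$. Let $T:=N\setminus\overline W$. A real object occupied by a member of $T$ is not in $\omega(\overline W)$, or else the recursion would have added its occupant. It thus has an owner in $T$, so $T$ is sheltered at $\mu$. Nobody in $T$ gains, so, by (ii), $T$ is not affected. Every agent $j$ who loses therefore lies in $\overline W\setminus W$. He was added by the recursion, which means that $\mu(j)\in\Omega(W\mid\mu)$.

(iii)$\Rightarrow$(i) holds by definition.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:sttc}}\label{app:sttc}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:step}}]
Suppose that no member of $T$ gains and leaves at Step~$t$. At that step:
\begin{enumerate}
\item[(a)] \emph{Every member $i$ of $T$ who is on a cycle points to $\mu^{t-1}(i)$.} Indeed, he leaves without gaining, so he keeps his allotment.
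\item[(b)] \emph{If $i\in T\cap N^t$ and $o=\mu^{t-1}(i)$ is real, then $o$ points to a member of $T$.} Here $o=\mu(i)\in O^t$. If $o$ has a single owner and he remains, then $o$ points to him, and he is in $T$ because $T$ is sheltered. Otherwise, $o$ is public or its owner has left. Then all remaining agents are candidates, and $o$ points to its occupant $i$.
\end{enumerate}
Let $j\in T$ be an agent whose allotment changes at Step~$t$. By (a), he is on no cycle. So he is displaced, and the real object $\mu^{t-1}(j)$ lies on a cycle. Follow this cycle from $\mu^{t-1}(j)$, using (b) and (a) in turn. Every agent on it belongs to $T$ and points to his own allotment at $\mu^{t-1}$. In particular, the agent on the cycle who points to $\mu^{t-1}(j)$ is $j$ himself. But $j$ is on no cycle, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:dom}}]
(a) If $\mu^t\ne\mu^{t-1}$, then Lemma~\ref{lem:step} gives condition (ii) of Lemma~\ref{lem:criterion}.

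(b) Suppose that $\nu\neq\mu$. Let $T$ be sheltered at $\mu$ and affected by the move from $\mu$ to $\nu$, and let Step~$t$ be the first step that affects $T$. Then $\mu^{t-1}$ agrees with $\mu$ on $T$, so $T$ is sheltered at $\mu^{t-1}$. By Lemma~\ref{lem:step}, some $i\in T$ gains and leaves at Step~$t$, so that
\[
\nu(i)=\mu^t(i)\mathbin{P_i}\mu^{t-1}(i)=\mu(i).
\]
By Lemma~\ref{lem:criterion}, $\nu$ exclusion-dominates $\mu$.
\end{proof}

For the two propositions, consider any run of the algorithm. Let $\nu$ be its outcome and $\tau(i)$ the step at which agent $i$ leaves. Then:
\begin{enumerate}
\item[(E1)] \emph{If $x\mathbin{P_i}\nu(i)$, then $x$ is real and $x=\nu(j)$ for some $j$ with $\tau(j)<\tau(i)$.} This is because $i$ takes the best object still available.
\item[(E2)] \emph{If $\nu(j)$ is real, then it has an owner $k$ with $\tau(k)\le\tau(j)$.} At Step~$\tau(j)$, either all its owners have left, or it points to an owner, who leaves in the same cycle.
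\end{enumerate}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:stable}}]
Suppose that $\sigma$ exclusion-dominates $\nu$. Among the agents who gain in the move from $\nu$ to $\sigma$, choose $i$ with the smallest $\tau(i)$. Nobody in $T:=\{j\mid\tau(j)<\tau(i)\}$ gains, and $T$ is sheltered at $\nu$ by (E2). By (E1), $\sigma$ gives $i$ a real object that $\nu$ gives to a member of $T$. So $T$ is affected, contrary to Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:char}}]
Proposition~\ref{prop:stable} gives $\STTC(R)\subseteq\EC(R)$. Conversely, let $\nu\in\EC(R)$. By Lemma~\ref{lem:dom}(b), a run that starts at $\nu$ also ends at $\nu$. Take $\tau$ from such a run, and choose $\rhd$ so that $\tau(i)<\tau(j)$ implies $i\rhd j$. We show by induction on the steps that, in the run from $\mu^\varnothing$ under $\rhd$, every agent leaves with his $\nu$-allotment.

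Assume that this is so for all earlier steps. Then a real object $\nu(j)$ remains if and only if $j$ does. Thus, a remaining agent $i$ points to some $x\mathbin{R_i}\nu(i)$. If $x=\varnothing$, then $x=\nu(i)$ by (E1). If $x$ is real, then, by (E1), $x=\nu(j)$ for a remaining agent $j$ with $j=i$ or $\tau(j)<\tau(i)$. In that case, let $x$ point to $k$. Either $k$ is the only owner of $x$ or, since nobody occupies $x$ at $\mu^\varnothing$, he has the highest priority among all remaining agents. By (E2) in the first case and by the choice of $\rhd$ in the second, $\tau(k)\le\tau(j)$. Hence,
\[
i\to x\to k\quad\text{implies}\quad \tau(k)\le\tau(i),\ \text{ with equality only if } x=\nu(i).
\]
Around a cycle, all these inequalities must be equalities. So every agent on a cycle points to his $\nu$-allotment, which completes the induction.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:main}}\label{app:main}

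\begin{proof}[\textbf{Proof of Theorem~\ref{thm:strict} and Corollary~\ref{cor:max}}]
Let $a$ be properly co-owned, and let $a$ be the only object that any agent ranks above $\varnothing$, with all agents doing so. Let $\mu$ give $a$ to an agent $k\notin S^a$ and $\varnothing$ to all others. At Step~1 of any run, all agents point to $a$ and $a$ points to an owner, who then receives it. So no run ends at $\mu$.

Suppose that $\sigma$ exclusion-dominates $\mu$. An agent can gain only by obtaining $a$, so exactly one agent $i$ gains, and $i\ne k$. Choose an owner $h\neq i$ of $a$. The set $\{h,k\}$ is sheltered at $\mu$ and affected, yet nobody in it gains, contrary to Lemma~\ref{lem:criterion}. Hence, $\mu\in\EC(R)\setminus\STTC(R)$. Together with Proposition~\ref{prop:stable}, this proves the theorem. The corollary follows from the theorem and Proposition~\ref{prop:char}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:test}}]
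Lemma~\ref{lem:dom}(b) gives (i)$\Rightarrow$(iii), the implication (iii)$\Rightarrow$(ii) is trivial, and Proposition~\ref{prop:stable} gives (ii)$\Rightarrow$(i).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:vnm}}]
Elements of $\EC(R)$ are undominated, so internal stability holds. Let $\mu\notin\EC(R)$. By Proposition~\ref{prop:stable}, $\STTC(R,\mu,\rhd)$ lies in $\EC(R)$ and so differs from $\mu$. By Lemma~\ref{lem:dom}(b), it exclusion-dominates $\mu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:path}}]
Suppose that $\mu^t\neq\mu^{t-1}$, and let $W$ be the set of agents who gain at Step~$t$. By Lemmas~\ref{lem:dom}(a) and~\ref{lem:criterion}, $W$ exclusion-blocks $\mu^{t-1}$ via $\mu^t$. An agent outside $W$ either keeps his allotment or is displaced. If he keeps it, then no member of $W$ takes a real object from him. If he is displaced, then he receives $\varnothing$, and his object goes to an agent on a cycle who did not hold it before and thus belongs to $W$. So $\mu^t$ is itself the post-blocking allocation, and the blocking is self-contained.

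Deleting repetitions from $\mu^0,\ldots,\mu^K$ therefore leaves a path of length at most $K\le n$ from $\mu$ to $\STTC(R,\mu,\rhd)$. This allocation lies in $\EC(R)$ by Proposition~\ref{prop:stable}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:random}}]
By Theorem~\ref{thm:path}, a move is available at every allocation outside $\EC(R)$. There are finitely many allocations, so there is a smallest positive transition probability $p$. By Theorem~\ref{thm:path} again, from any allocation the chain enters $\EC(R)$ within $n$ moves with probability at least $p^n$. It is thus outside $\EC(R)$ after $rn$ moves with probability at most $(1-p^n)^r$, which tends to zero.
\end{proof}

\section{Acyclic endowment structures}\label{app:acyclic}

KCT adapt a condition of \citet{BK} and call an endowment structure \textbf{acyclic} if the following holds. Whenever $i,j,k$ are distinct agents with $i,k\in S^o$ and $j\notin S^o$, every other object $o'$ satisfies $k\in S^{o'}$ and $j\notin S^{o'}$. The next theorem contains their Corollaries~3 and~4.

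\begin{theorem}[\textbf{Stability and paths under acyclicity}]
If the endowment structure is acyclic, then, for every $R$, $\EC(R)$ is von Neumann--Morgenstern stable, and a self-contained exclusion-blocking path leads to it from every allocation.
\end{theorem}

\begin{proof}[\textbf{Proof}]
By Theorems~\ref{thm:vnm} and~\ref{thm:path}, we may assume that some object $o$ is properly co-owned. Let $G:=S^o$. Every member of $G$ can play the role of $k$ in the definition of acyclicity, and every nonmember the role of $j$. Hence, all objects have the owner set $G$. (This is the argument of KCT's Proposition~3, a result suggested to them by Jacob Coreno.)

Write $\sigma\succ\mu$ if the move from $\mu$ to $\sigma$ is a Pareto improvement (somebody gains and nobody loses) or if all members of $G$ gain. No member of $G$ loses in either case, so $\succ$ is transitive. It is also irreflexive. If a coalition $S$ does not contain $G$, then $\omega(S)=\emptyset$ and $\Omega(S\mid\mu)=\emptyset$, so $S$ can block only via Pareto improvements. Therefore,
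\begin{equation}\label{eq:order}
\text{if $\sigma$ exclusion-dominates $\mu$, then } \sigma\succ\mu .
\end{equation}

\emph{Stability.} Internal stability holds by definition. Let $\mu\notin\EC(R)$. By \eqref{eq:order} and finiteness, there is a $\succ$-maximal allocation $\nu\succ\mu$, and $\nu\in\EC(R)$ by \eqref{eq:order} again. If $\nu$ is a Pareto improvement on $\mu$, then the agents who gain exclusion-block $\mu$ via $\nu$. Otherwise, all members of $G$ gain. By maximality, no agent $i$ ranks $\nu(i)$ below $\varnothing$, so every agent who loses occupies a real object at $\mu$. Since $\Omega(G\mid\mu)=O$, coalition $G$ exclusion-blocks $\mu$ via $\nu$.

\emph{Paths.} Every $\mu\notin\EC(R)$ has a self-contained blocking, by the following argument from KCT's Lemma~3. Let $\sigma$ exclusion-dominate $\mu$. By Lemma~\ref{lem:criterion}, the set $W$ of agents who gain exclusion-blocks $\mu$ via $\sigma$. If $j$ loses in the move from $\mu$ to the post-blocking allocation $\widehat\sigma$, then $j\notin W$ and $\sigma$ gives his object to a member of $W$. So he also loses in the move to $\sigma$, and $\mu(j)\in\Omega(W\mid\mu)$. Thus, $W$ exclusion-blocks $\mu$ via $\widehat\sigma$.

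A path can therefore be extended as long as it has not reached $\EC(R)$. By \eqref{eq:order}, it rises strictly in $\succ$ at every move, so it reaches $\EC(R)$ after finitely many moves.
\end{proof}

\end{document}
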